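\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Realization of effective fronts]{Realization of effective fronts in the continuous setting in three and higher dimensions}
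\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the inverse problem for front propagation in periodic media with a continuous speed. In every dimension $n\ge3$, we prove that every centrally symmetric convex body with $C^1$ boundary is an effective front. For $n=3$, the same holds for every centrally symmetric convex body without vertices, and these are exactly the bodies that are effective fronts in every orientation. In particular, for all $n\geq 3$ there are non-flat continuous metrics on the $n$-torus whose stable norm is Euclidean. The construction also shows that every norm on the first homology of a closed orientable $n$-manifold, $n\geq 3$, is the stable norm of a continuous metric when the first Betti number is less than $n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Settings}
Let $\T^n=\R^n/\Z^n$ and $a\in C(\T^n,(0,\infty))$. A front moving with normal speed $a(x/\ep)$ is described by the equation
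\[
u^\ep_t+a\left(\frac x\ep\right)|Du^\ep|=0\qquad\text{in }\R^n\times(0,\infty).
\]
For bounded Lipschitz initial data, the viscosity solutions converge as $\ep\to0$ to the solution of $u_t+\ol H_a(Du)=0$ (see \cite{LPV,Tran}). Here $\ol H_a(p)$ is the only constant for which the cell problem $a|p+Dv|=\ol H_a(p)$ has a periodic viscosity solution, and
\begin{equation}\label{inf-max}
\ol H_a(p)=\inf_{\phi\in C^1(\T^n)}\max_{\T^n}\,a\,|p+D\phi|.
\end{equation}
Thus $\ol H_a$ is a norm. The unit ball $D_a=\partial\ol H_a(0)$ of the dual norm is the \emph{effective front}. It belongs to the class $\cW$ of compact convex sets that have nonempty interior and are symmetric about the origin. The following inverse problem was raised in \cite{JTY1,TY}.

\begin{quest}\label{q1}
Which $W\in\cW$ are of the form $D_a$ with $a\in C(\T^n,(0,\infty))$?
\end{quest}

In the plane, Tran and Yu \cite{TY} showed that $D_a$ has no corner in an irrational direction. Together with \cite{JTY2}, this settles the question for polygons. For $n\ge3$, two general facts are known. Call $v\in\partial W$ a \emph{vertex} if the normal cone of $W$ at $v$ has nonempty interior.
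\begin{itemize}
\item[(i)] Every polytope in $\cW$ whose vertices have rational directions is $D_a$ for a smooth $a$ (see \cite{BB,Jotz,JTY1}).
\item[(ii)] If $a\in C^3$, then no vertex of $D_a$ has rationally independent coordinates (see \cite{BIK}).
\end{itemize}
The proofs of (i) follow Hedlund \cite{Hed} and use one closed highway for each pair of vertices. The resulting speeds degenerate as the number of vertices grows, so curved shapes cannot be reached by passing to the limit.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $n\ge3$ and $W\in\cW$. Assume that either $\partial W$ is $C^1$, or $n=3$ and $W$ has no vertex. Then there exists $a\in C(\T^n,(0,\infty))$ with $D_a=W$.

Moreover, there is a compact set $Z\subset\T^n$ of measure zero such that $D_{\tilde a}=W$ for every continuous $\tilde a$ with $0<\tilde a\le a$ and $\tilde a=a$ on $Z$.
\end{thm}

No strict convexity or curvature bound is assumed, and for $n=3$ the body may have edges. In three dimensions the result is sharp in the following sense.

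\begin{thm}\label{thm:3d}
Let $n=3$ and $W\in\cW$. The following are equivalent.
\begin{itemize}
\item[(1)] $W$ has no vertex.
\item[(2)] For every $O\in SO(3)$, $OW$ is the effective front of a continuous speed.
\item[(3)] The same holds for a set of rotations of positive measure.
\end{itemize}
\end{thm}

Let us describe the proof of Theorem \ref{thm:main}. A curved front needs a continuum of highways, and we make them share a very small set. In the normed space with unit ball $W$, a straight line meets equally spaced parallel hyperplanes at points $x,x+w,x+2w,\dots\in\R^{n-1}$, and the linear functions are subsolutions. We first store the values of all these subsolutions, for all $x$ and $w$ at once, on a Cantor set in $\R^{n-1}$. Errors are allowed only in the subsolutions that do not calibrate the line. This is the only step where the shape of $W$ matters.

We then carry out the map $x\mapsto x+w$ by curves that branch and merge. This task splits into about $h^{-(n-1)}$ tasks of the same kind and of size $h$, whereas an $n$-dimensional box has room for about $h^{-n}$ of them. The spare room makes the recursion converge in $C^1$. The curves can pass each other because $n\ge3$.

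Several ingredients come from elsewhere. The self-similar branching is in the spirit of Whitney's example \cite{Wh} and of the maps with branching level sets in \cite{ABC}. Lemma \ref{lem:width} is a variant of the width functions of Alberti, Cs\"ornyei and Preiss \cite{ACP,AM}. Lemma \ref{lem:cover} is a version of the cap covering of Ewald, Larman and Rogers \cite{ELR}.

\subsection{Connection with stable norms}
Let $d_a$ be the distance of the metric $a^{-2}dx^2$. Then $D_a$ is the unit ball of the stable norm $\lim_{\lambda\to\infty}d_a(0,\lambda x)/\lambda$.

A smooth metric on $\T^2$ with Euclidean stable norm is flat \cite{Ban}. For $n\ge3$, a smooth metric with the stable norm of a flat metric $g_0$ is flat if it has the volume of $g_0$ \cite{BI}, or if it is smoothly close to $g_0$ \cite{MNS}. Whether these extra assumptions can be dropped is recorded as an open problem in \cite{MNS}. The recent non-rigidity examples in \cite{MNS,Ng} concern the stable norm in codimension one. In Theorem \ref{thm:main}, we can choose $\tilde a$ so that the metric is smooth and curved on a ball disjoint from $Z$. This gives a negative answer for continuous metrics.

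\begin{cor}
For every $n\ge3$, there is a continuous metric on $\T^n$, conformal to the Euclidean one, that is not flat and has the Euclidean stable norm.
\end{cor}

When the manifold has a dimension to spare, there is no restriction on the norm. For rational polytopes this is due to Babenko and Balacheff \cite{BB}.

\begin{thm}\label{thm:mfd}
Let $(M,g_0)$ be a closed connected orientable Riemannian manifold of dimension $n\ge3$ with $1\le b_1(M)<n$. Then every norm on $H_1(M,\R)$ is the stable norm of $a^{-2}g_0$ for some $a\in C(M,(0,\infty))$.
\end{thm}

\subsection{Open problems}
Our results leave the following parts of Question \ref{q1} open.

\begin{quest}
Let $n=3$ and fix the orientation. Which bodies are effective fronts among those that have vertices, all with rationally dependent coordinates?
\end{quest}

\begin{quest}
Does Theorem \ref{thm:3d} hold for $n\ge4$? The restriction $n=3$ is used only in Lemma \ref{lem:fold}.
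\end{quest}

\begin{quest}
Our speeds are only shown to be continuous. How regular can a nonconstant speed on $\T^3$ be if its effective front is a ball?
\end{quest}

\subsection*{Organization of the paper}
Section \ref{sec:prelim} contains a criterion for realizability and the tools used to build the curves. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorems \ref{thm:3d} and \ref{thm:mfd} in Section \ref{sec:rest}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge3$, $m=n-1$ and $Q=[0,1]^m$. We write $|\cdot|$ for the Euclidean norm on $\R^n$ and for the maximum norm on $\R^m$. Cubes are closed and parallel to the axes. The supremum norm of a function is $\|\cdot\|$. For $W\in\cW$, $\|\cdot\|_W$ is the norm with unit ball $W$, and $S$ is the polar body of $W$.

\subsection{Thin sets and a criterion}

\begin{defn}
Let $\xi$ be a continuous nonvanishing vector field on a closed subset $Z$ of $\T^n$ or $\R^n$. A Borel set $Y\subset Z$ is \emph{thin} if every Lipschitz curve $c$ satisfies $\dot c\in\R\,\xi(c)$ a.e. on $c^{-1}(Y)$.
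\end{defn}

Thinness is preserved by countable unions and by $C^1$ diffeomorphisms. By Fubini's theorem, thin sets have measure zero. We will also use the following consequence of the density theorem. For any Borel set $Y$ and Lipschitz curve $c$,
\begin{equation}\label{density}
\dist(c(s)+t\dot c(s),Y)=o(t)\quad\text{as }t\to0,\ \text{ for a.e. }s\in c^{-1}(Y).
\end{equation}

\begin{lem}\label{lem:width}
Let $Z\subset\T^n$ be thin, and let $e:Z\to\R^n$ be continuous with $|e|\le1$ and $e\cdot\xi=0$. For each $\ep\in(0,1)$, there is $\phi\in C^\infty(\T^n)$ such that $|\phi|\le\ep$, $|D\phi|\le2$, and $|D\phi-e|\le2\ep$ on $Z$.
\end{lem}

\begin{proof}
Extend $e$ continuously to $\T^n$ with $|e|\le1$. Let $\chi_j=(1-j\dist(\cdot,Z))^+$. For a unit speed curve $c$, put
\[
I_j(c)=\int\big(1-\chi_j(c)\,(1-e(c)\cdot\dot c)\big)\,ds.
\]
This is nondecreasing in $j$. We claim that for some $j$, $I_j\ge-\ep$ on all curves of length at most $1$. Otherwise, take such curves $c_j$ with $I_j(c_j)<-\ep$. A subsequence converges uniformly to a Lipschitz curve $c$, with weakly convergent derivatives. In the inequality $I_i(c_j)<-\ep$, $i\le j$, let $j\to\infty$ and then $i\to\infty$. We get $\int(1-1_Z(c)(1-e\cdot\dot c))\le-\ep$. This is impossible because $e\cdot\dot c=0$ a.e. on $c^{-1}(Z)$.

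Cutting a curve into unit pieces, we see that $I_j(c)+\ep\,{\rm length}(c)\ge-\ep$ for all $c$. Let $\phi(z)\in[-\ep,0]$ be the infimum of this quantity over curves ending at $z$. Appending short segments shows that $\phi$ is Lipschitz and $|D\phi-\chi_je|\le1-\chi_j+\ep$ a.e. It remains to mollify $\phi$.
\end{proof}

\begin{lem}\label{lem:straight}
Let $Z\subset\T^n$ be thin, and let $\zeta:Z\to\R^n$ be continuous with $\zeta\cdot\xi>0$. There is a $C^1$ diffeomorphism $\Psi$ of $\T^n$, homotopic to the identity, such that $D\Psi\,\xi$ is orthogonal to $D\Psi(\zeta^\perp)$ on $Z$.
\end{lem}

\begin{proof}
Normalize so that $|\xi|=1$ and $\zeta=\xi+e$ with $e\cdot\xi=0$. Suppose that $\delta=\max|e|>0$, and let $s=\min\{\delta,1/8\}$. Choose a smooth field $X$ with $|X|\le1$ that is close to $\xi$ on $Z$. Apply Lemma \ref{lem:width} to $e/\delta$ with a small $\ep$, and put $\Psi_1={\rm id}+s\phi X$. Then $|D\Psi_1-I|\le3s$, so $\Psi_1$ is a diffeomorphism.

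On $Z$, $D\Psi_1$ is as close as we wish to the map $v\mapsto v+(s/\delta)(e\cdot v)\xi$. This map fixes $\xi$ and sends $\zeta^\perp$ to $(\xi+(1-s/\delta)e)^\perp$. Hence, after pushing $Z$, $\xi$ and $\zeta^\perp$ forward by $\Psi_1$, the number $\delta$ has dropped by at least $s/2$. Now repeat. The successive values of $s$ are summable, and $\delta\to0$. So the compositions converge in $C^1$ to the required diffeomorphism.
\end{proof}

\begin{prop}\label{prop:crit}
Let $W\in\cW$. Let $Z\subset\R^n$ be closed, periodic, and thin for a periodic field $\xi$. Let $\cU,\cV:Z\to C(S)$ and $\zeta:Z\to\R^n$ be continuous, with $\cV$ and $\zeta$ periodic, $\cV\neq0$ everywhere and $\zeta\cdot\xi>0$. Assume the following.
\begin{itemize}
\item[(1)] $\cU(z+k)(p)=\cU(z)(p)+k\cdot p$ for $k\in\Z^n$.
\item[(2)] $\cU(z')-\cU(z)=(\zeta(z)\cdot(z'-z))\,\cV(z)+o(|z'-z|)$, uniformly on $Z$.
\item[(3)] Every line through $0$ contains a vector $v\ne0$ for which there are $p\in S$ and an integral curve $\gamma:[0,\infty)\to Z$ of $\xi$ with $\cV(\gamma(t))(p)=\|\cV(\gamma(t))\|$ for all $t$, and $\gamma(t_l)=lv+O(1)$ for some times $t_l$, $l\in\N$.
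\end{itemize}
Then the conclusions of Theorem \ref{thm:main} hold for $W$.
\end{prop}

\begin{proof}
The assumptions are invariant under the diffeomorphism of Lemma \ref{lem:straight}. So we may assume that $\zeta$ is a positive multiple of $\xi$. Whitney's extension theorem for maps into a normed space \cite[3.1.14]{Fed} says that a map satisfying (2) has a $C^1$ extension with derivative $\cV\otimes\zeta$ on $Z$. Using it with a partition of unity on $\T^n$, we extend $\cU$ to $\R^n$ and keep (1). Put $u_p=\cU(\cdot)(p)$ and
\[
\frac1{a(z)}=\max_{p\in S}|Du_p(z)|+\dist(z,Z).
\]
Then $a$ is continuous, periodic and positive, and $1/a=|\zeta|\,\|\cV\|$ on $Z$.

Let $0<\tilde a\le a$ be continuous and periodic, with equality on $Z$. By \eqref{inf-max}, $\ol H_{\tilde a}\le1$ on $S$. For $v,p,\gamma$ as in (3), we have $|\dot\gamma|/\tilde a(\gamma)=Du_p(\gamma)\cdot\dot\gamma$. Hence
\[
\int_0^{t_l}\frac{|\dot\gamma|}{\tilde a(\gamma)}\,dt=l\,p\cdot v+O(1)\le l\|v\|_W+O(1).
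\]
Integrate $q+D\phi$ along $\gamma$, for any $q\in\R^n$ and $\phi\in C^1(\T^n)$, and let $l\to\infty$. By \eqref{inf-max}, $|q\cdot v|\le\ol H_{\tilde a}(q)\|v\|_W$. Therefore $\ol H_{\tilde a}$ is the norm dual to $\|\cdot\|_W$.
\end{proof}

\subsection{Motions}
Let $P$ be a compact metric space and $B=C(P)$. No constant below depends on $P$. We consider sets $\Om$ of \emph{particles}, in which each $\om\in\Om$ has a marked point $p_\om\in P$. For a family $f=(f_\om)$ in $B$, write
\[
[f]_\om=f_\om-f_\om(p_\om).
\]
We say that $f$ \emph{peaks} if $[f]\le0$. This applies in particular to a single function $g\in B$, viewed as a constant family.

A particle will become a piece of a minimizing curve. It has a position $y_\om$ in a cross-section, and $u_\om(p)$ is the value there of the subsolution of slope $p$. The slope $p_\om$ is the one that calibrates it.

\begin{defn}
A \emph{state} of size at most $L$ is a map $(y,u):\Om\to Q\times B$ such that
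\begin{itemize}
\item[(S1)] $\|u_\om\|\le L$ and $\|u_\om-u_{\om'}\|\le L|y_\om-y_{\om'}|$;
\item[(S2)] $\|u_\om-u_{\om'}\|=o(|y_\om-y_{\om'}|)$, uniformly;
\item[(S3)] every Lipschitz curve $c$ in $\R^m$ has $\dot c=0$ a.e. on $c^{-1}(\ol{y(\Om)})$.
\end{itemize}
A \emph{job} is a pair of states $(y^-,u^-)$, $(y^+,u^+)$ on the same set $\Om$.
\end{defn}

\begin{defn}
A \emph{motion} of size at most $L$ performing a job is a family of $C^1$ paths $(y_\om,u_\om):[0,1]\to Q\times B$ that equals $(y^-,u^-)$ near $t=0$, equals $(y^+,u^+)$ near $t=1$, and has the properties below. Its \emph{trace} $Z\subset[0,1]\times Q$ is the closure of the union of the graphs of the $y_\om$.
\begin{itemize}
\item[(M1)] $|\dot y_\om|,\|\dot u_\om\|\le L$, and (S1) holds at each time.
\item[(M2)] There are continuous maps $\xi,U,V$ on $Z$ that equal $(1,\dot y_\om)$, $u_\om$, $\dot u_\om$ along each path, and $U(z')-U(z)=(t'-t)V(z)+o(|z'-z|)$ uniformly for $z=(t,y)$, $z'=(t',y')$ in $Z$.
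\item[(M3)] $Z$ is thin.
\item[(M4)] $\dot u(t)$ peaks for every $t$.
\end{itemize}
\end{defn}

Properties (M2) and (M3) are local. Finitely many motions can be concatenated after rescaling time. We use two elementary motions.

\smallskip
\emph{Moving cubes.} Let $\Om=\bigsqcup_{i\le N}\Om_i$, with a state $(y,u)$ on each part. Let $\theta_i(t)$ be smooth paths of homotheties that map $Q$ onto pairwise disjoint cubes in $Q$. Let $g_i(t)$ run smoothly and monotonically along a segment from $g_i^-$ to $g_i^+$ in $B$, where $g_i^+-g_i^-$ peaks on $\Om_i$. If these paths are constant near $t=0,1$, then $(\theta_i(t)y,\,g_i(t)+u)$ is a motion. Indeed, (M2) and (M3) follow from (S2) and (S3) in the coordinates $(t,\theta_i(t)^{-1}y)$. Since $m\ge2$, any two configurations of $N$ labeled disjoint cubes in the interior of $Q$ can be joined in this way: shrink, translate, and expand.

\smallskip
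\emph{Opening a grid.} Divide $Q$ into equal cubes, and assign each particle of a state to a cube containing it. Shrink all cubes simultaneously about their centers to half their size, keeping $u$ fixed. Each coordinate of $y_\om-y_{\om'}$ keeps at least half of its absolute value. So this is a motion, and so is its reverse.

\smallskip
In both cases, the size is bounded in terms of the paths of the cubes, the norms $\|g_i^\pm\|$ and the sizes of the states.

For each $N$, fix homotheties $\theta_1,\dots,\theta_N$ of $Q$ onto disjoint equal cubes in the interior of $Q$, called \emph{slots}. Let $\cJ$ be a class of jobs. A job is a \emph{layer of type $(N,r)$ over $\cJ$} if $\Om=\bigsqcup_{i\le N}\Om_i$ and, on each nonempty $\Om_i$,
\[
y^\pm=\theta_i\hat y^\pm,\qquad u^\pm=g_i+r\hat u^\pm,\qquad\text{with } g_i\in B\text{ and }(\hat y^\pm,\hat u^\pm)\in\cJ.
\]

\begin{lem}\label{lem:rec}
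There is $c_n>0$ with the following property. Fix $L$ and finitely many types with $Nr^n\le c_n$. Suppose that every job in $\cJ$ is a chain of at most seven jobs between states of size at most $L$. Suppose also that each of these is either performed by a motion of size at most $L$, or is a layer over $\cJ$ of one of the given types. Then all jobs in $\cJ$ are performed by motions of uniformly bounded size.
\end{lem}

\begin{proof}
Below, $C$ and $c$ depend only on $n$, $L$ and the types. We take $c_n$ so small that $r<1/28$.

\smallskip
\noindent{\bf Step 1. Construction.} For each type, we fix a way of moving the $N$ slots, as disjoint cubes in the interior of $Q$, during a time interval of length $1/9$. We require that they return to their places, and that the $i$th cube stays at rest with side $2r$ during some interior interval $[t_i,t_i+4r]$. This is possible for small $c_n$. Indeed, up to dimensional constants, $Q$ holds $r^{-m}$ cubes of side $2r$ while the others are shrunk and parked in a corner, and there is time for $r^{-1}$ such rounds.

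Given a job, divide $[0,1]$ into nine equal intervals. The members of its chain use consecutive interior intervals, and nothing moves in the others. If a motion is given for a member, we use it. For a layer, we move the slots as above. The $i$th cube carries the initial state of $\Om_i$ until time $t_i$, and the final state after time $t_i+4r$. In between, it sweeps out a \emph{box} $[t_i,t_i+4r]\times(c_i+2rQ)$. There we put
\[
y=c_i+2r\,\hat y\Big(\frac{t-t_i}{4r}\Big),\qquad u=g_i+r\,\hat u\Big(\frac{t-t_i}{4r}\Big),
\]
where $(\hat y,\hat u)$ is obtained by applying the same procedure to the $i$th smaller job.

This produces nested boxes of all depths $k$, the box of depth $0$ being $[0,1]\times Q$. Let $\rho$ be the product of the $k$ ratios $r$ leading to a box. Then the box has side $2^k\rho$ and duration $4^k\rho$, and values of $u$ in it are scaled by $\rho$. For $k\geq1$, it has a lateral margin of width $c2^k\rho$ that contains no particle.

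\smallskip
\noindent{\bf Step 2. Bounds.} The path of $\om$ is now defined off the closed set $T_\om$ of times at which it lies in boxes of all depths. Inside a box of depth $k$, $(y_\om,u_\om)$ oscillates by at most $C2^k\rho$, and $|\dot y_\om|+\|\dot u_\om\|\le C2^{-k}$ off $T_\om$. A particle visits at most $7^k$ such boxes, and $28r<1$. So their total duration and total oscillation tend to $0$. It follows that the path extends to a $C^1$ path with zero derivative on $T_\om$. Property (M4) is clear.

Suppose that at time $t$ the last box shared by $\om$ and $\om'$ has depth $k$. In the units of that box, they belong to a given motion or state, or they are carried in the same cube, or they lie in cubes at distance at least $c$. In each case,
\[
\|u_\om(t)-u_{\om'}(t)\|\le C2^{-k}|y_\om(t)-y_{\om'}(t)|.
\]
If they share boxes of all depths, they have the same $y$ and $u$. This proves (M1).

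\smallskip
\noindent{\bf Step 3. The trace.} Let $Z_\infty$ be the set of points of $Z$ that lie in boxes of all depths. Near any other point, our family is a rescaled concatenation of given motions and moving cubes. So (M2) and (M3) hold there. A point of $Z_\infty$ is interior to all its boxes. Hence Step 2 gives (M2) at that point, with $\xi=(1,0)$ and $V=0$.

Finally, let $z\in Z_\infty$ and let $e$ be a vector not parallel to $(1,0)$. The box of depth $k$ around $z$ is $2^k$ times longer than it is wide, and $z$ lies in neither its first nor its last ninth. For large $k$, the ray $z+te$ therefore reaches the middle of the empty margin at a time $t$ comparable to the side of the box. By \eqref{density}, $Z_\infty$ is thin.
\end{proof}

The next lemma lets curves branch and merge. Note that particles at the same position may receive different labels.

\begin{lem}\label{lem:sort}
Let $(y,u)$ be a state of size at most $L$, and let $l:\Om\to\{1,\dots,N\}$ be any map. There are motions of size at most $C(n,N,L)$ from $(y,u)$ to $(\theta_ly,u)$ and back.
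\end{lem}

\begin{proof}
Let $\cJ$ be the class of all jobs from $(y,u)$ to $(\theta_ly,u)$, with $N$ and $L$ fixed. Fix $r\le c_n$ with $1/r\in\N$. Open the grid of cubes $Q_i=c_i+rQ$, and move these cubes onto $r^{-m}$ slots $\theta_i'(Q)$. On the particles of $Q_i$, with one of them called $\om_i$, the state
\[
\hat y=(y-c_i)/r,\qquad\hat u=(u-u_{\om_i})/r
\]
has size at most $L$. So a layer of type $(r^{-m},r)$ over $\cJ$ leads to $(\theta'_i\theta_l\hat y,u)$. Move each cube $\theta'_i\theta_l(Q)$ onto the image under $\theta_l$ of the shrunken $Q_i$, and close the grid inside each $\theta_l(Q)$. We reach $(\theta_ly,u)$. Since $r^{-m}r^n\le c_n$, Lemma \ref{lem:rec} applies. Reading the chain backward gives the reverse motion.
\end{proof}

A job \emph{splits over $\cJ$ with type $(N,r,\kappa)$} if $\Om=\bigsqcup_{i\le N}\Om_i$ and, on each nonempty $\Om_i$,
\[
y^\pm=c_i^\pm+\kappa\hat y^\pm,\qquad u^\pm=g_i^\pm+r\hat u^\pm,
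\]
where $c_i^\pm+\kappa Q\subset Q$, $(\hat y^\pm,\hat u^\pm)\in\cJ$, and $g_i^+-g_i^-$ peaks on $\Om_i$. The cubes may now overlap.

\begin{cor}\label{cor:rec}
Fix $L$ and finitely many types $(N,r,\kappa)$ with $Nr^n\le c_n$. Suppose that every job in $\cJ$ is a chain of three jobs between states of size at most $L$, each of which splits over $\cJ$ with one of these types. Then all jobs in $\cJ$ are performed by motions of uniformly bounded size.
\end{cor}

\begin{proof}
Consider one of the three jobs. Sort its particles by $i$ using Lemma \ref{lem:sort}. Dilate $\theta_i(c_i^-+\kappa Q)$ onto the $i$th slot while adding $g_i^+-g_i^-$, whose norm is at most $4L$. A layer now leads to $(\theta_i\hat y^+,u^+)$. Shrink the slot onto $\theta_i(c_i^++\kappa Q)$ and undo the sorting. After concatenating adjacent motions, we have a chain of seven jobs as in Lemma \ref{lem:rec}.
\end{proof}

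\subsection{Sheets and codes}
A \emph{sheet} is a pair $\Phi=(G,A)\in B\times B^m$ with $\|A_i\|\le1$ for all $i$. For $w\in\R^m$, put
\[
\Phi_w=G+w\cdot A,\qquad\beta(w)=\max_P\Phi_w,\qquad\sigma_w=\beta(w)-\Phi_w\ge0.
\]
The function $\beta$ is convex. We think of $\sigma_w(p)$ as the amount by which the slope $p$ fails to calibrate the direction $w$.

\begin{defn}
Fix a sheet and a compact set $\Lambda\subset\R^m$. A function $f\in B$ is \emph{negligible at $w\in\Lambda$} if there are constants $\gamma,C$ such that $|f-\gamma|\le C\sigma_{w'}$ on $P$ for all $w'\in\Lambda$ near $w$.

A map $A'\in B^m$ is \emph{foldable over $\Lambda$} if for every $\ep>0$ there are finitely many $\phi_c\in B$, with $\sum\|\phi_c\|<\ep$, such that the following holds. For each $w\in\Lambda$, some function $\phi_c-e\cdot A'$ with $e\in\R^m$, $|e|\ge1$, is negligible at $w$.
\end{defn}

Foldability clearly passes to compact subsets of $\Lambda$.

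\begin{lem}\label{lem:inherit}
Let $A'$ be foldable over $\Lambda$ and $A''\in B^m$. Suppose that for each $w\in\Lambda$ there is a matrix $R$ such that the components of $A''-RA'$ are negligible at $w$. Then $A''$ is foldable over $\Lambda$.
\end{lem}

\begin{proof}
By compactness, finitely many matrices suffice. Where $R$ is singular, use $\phi=0$ and a unit vector in $\ker R^*$. Where $R$ is invertible and $\phi_c-e\cdot A'$ is negligible, so is $\phi_c-((R^*)^{-1}e)\cdot A''$. It remains to multiply all the $\phi_c$ by the largest of the operator norms of the $R^*$.
\end{proof}

Fix $\eta\le1/8$ with $1/\eta\in\N$. It will be chosen in Section \ref{sec:proof}. Suppose that each particle has a direction $w_\om\in\R^m$ with $\sigma_{w_\om}(p_\om)=0$. An \emph{allowance} is a family of the form
\[
b_\om=\sum_{k\ge1:\ \om\in\Om_k}b_k,
\]
where $\Om_k\subset\Om$, $b_k\in B$, and $0\le b_k\le\eta^k\sigma_{w_\om}$ for all $\om\in\Om_k$. A pair of maps $x,y:\Om\to\R^m$ is \emph{tame} if there are nested partitions $\cP_0=\{\Om\},\cP_1,\cP_2,\dots$ with two properties. Each part of $\cP_k$ contains at most $2(4/\eta)^m$ parts of $\cP_{k+1}$. For $k\ge1$, both $x$ and $y$ vary by at most $\eta^k$ on each part of $\cP_k$.

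The pair $(z,z\cdot A)$, $z\in Q$, is far from being a state. We now replace it by a state, with an error bounded by an allowance.

\begin{lem}\label{lem:code}
Let $A$ be foldable over a compact set $\Lambda$ containing all $w_\om$, and let $z:\Om\to Q$ be any map. There are a state $(y,u)$ of size at most $C(n)$ and an allowance $b$ such that
\[
|[u-z\cdot A]|\le\eta\,b
\]
and $(z,y)$ is tame. The partition $\cP_1$ is obtained by grouping the particles according to the grid cube of side $\eta/4$ containing $z$, and cutting each group in at most two.
\end{lem}

We call $(y,u)$ a \emph{code} for $z$.

\begin{proof}
{\bf Step 1. One fold.} Let $\ep=\ep(n)$ be small. There are functions $\phi_c$, numbers $d_c>\|\phi_c\|$ with $\sum d_c<\ep$, and a finite cover of $\Lambda$ by compact \emph{patches} with the following property. Each patch has an index $c$, a vector $e$ and constants $\gamma,C$ such that
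\begin{equation}\label{patch}
|\phi_c-e\cdot A-\gamma|\le C\sigma_w\qquad\text{for all $w\in\Lambda$ near the patch}.
\end{equation}
Including the functions $-\phi_c$ in the list, we may assume that $e_j=|e|\ge1$ for an index $j$ attached to the patch.

Given a patch and $x\in Q$, write $x=x'+\lambda e$ with $x'_j=0$. Then $0\le\lambda\le1$ and $|\lambda e|\le1$. Round $x'$ down to $\nu\in d_c\Z^m$, so that $\nu_j=0$ and $|\nu|\le2$. Let $z'\in Q$ be $(x'-\nu)/d_c$ with its $j$th coordinate replaced by $\lambda$. Let $A'$ be $A$ with its $j$th component replaced by $\phi_c/d_c$. Then
\begin{equation}\label{onefold}
\nu\cdot A+d_c\,z'\cdot A'=x\cdot A+\lambda(\phi_c-e\cdot A).
\end{equation}
The components of $A'$ are bounded by $1$. By Lemma \ref{lem:inherit}, $A'$ is foldable over the union of the patches with these $c$ and $j$.

We next choose cubes $Q(c,j,\nu)\subset[1/4,3/4]^m$ of side $2d_c$ such that, for distinct triples,
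\begin{equation}\label{separate}
\dist\big(Q(c,j,\nu),Q(c',j',\nu')\big)\ge\big(|\nu-\nu'|+d_c+d_{c'}\big)/C(n).
\end{equation}
To do so, reserve disjoint cubes of side $\kappa_0=\kappa_0(n)$ for the $m$ values of $j$, and fix an integer $K\ge20/\kappa_0$. In the $j$th cube, take nonoverlapping slabs orthogonal to the $j$th axis, one of thickness $4d_c$ for each $c$ and each class of $\nu/d_c$ modulo $K$. They fit if $\ep$ is small. Center $Q(c,j,\nu)$ in its slab, and displace it by $\kappa_0\nu/5$ from the center in the other coordinates. Two cubes with the same $j$ are then at distance at least $d_c+d_{c'}$, and also at least $\kappa_0|\nu-\nu'|/5-d_c-d_{c'}$. This gives \eqref{separate}.

\smallskip
\noindent{\bf Step 2. Iteration.} At level $i$, the particles are distributed among finitely many disjoint cubes. Such a cube $c_0+\kappa Q$ carries a function $g\in B$ and a map $A^\circ\in B^m$. This map has components bounded by $1$, and is foldable over a compact set containing the directions of the particles in the cube. Each of these particles has a coordinate $z^\circ\in Q$, and we put
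\[
y^i=c_0+\kappa z^\circ,\qquad u^i=g+2^{-i}\kappa\,z^\circ\cdot A^\circ.
\]
At level $0$ the only cube is $Q$, with $g=0$, $A^\circ=A$ and $z^\circ=z$.

To pass to level $i+1$, apply Step 1 to $A^\circ$, and assign to each particle a patch containing its direction. Take $\ell=\ell_{i+1}\le1/2$ with $1/\ell\in\N$. Divide the cube into \emph{cells} of side $\kappa\ell$ by writing $z^\circ=\ell(\alpha+x)$, where $\alpha\in\{0,\dots,1/\ell-1\}^m$ and $x\in Q$. The particle goes to the cube $c_0+\kappa\ell(\alpha+Q(c,j,\nu))$ with coordinate $z'$. This cube carries $A'$ and $g+2^{-i}\kappa\ell(\alpha+\nu)\cdot A^\circ$. By \eqref{onefold},
\begin{equation}\label{increment}
u^{i+1}-u^i=2^{-i}\kappa\ell\,\lambda(\phi_c-e\cdot A^\circ),
\end{equation}
and this has norm at most $n2^{-i}\kappa\ell$. So $(y^i,u^i)$ converges to a limit $(y,u)$.

Suppose that two particles share their cube at level $i$ but not at level $i+1$. Then, by \eqref{separate} and since the new cubes lie in the central halves of the cells,
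\[
\|u_\om-u_{\om'}\|\le C2^{-i}\kappa\ell\big(|\alpha-\alpha'|+|\nu-\nu'|+d_c+d_{c'}\big)\le C(n)2^{-i}|y_\om-y_{\om'}|.
\]
This gives (S1) and (S2). The set $\ol{y(\Om)}$ meets each cell only in its central half. So (S3) follows from \eqref{density}.

\smallskip
\noindent{\bf Step 3. Choice of the scales.} At the passage to level $i+1$, classify the particles by their cube of level $i$, their patch, the vector $\nu$, and $\alpha$ modulo $2$. The number of classes has a bound independent of $\ell_{i+1}$. List the classes as $\Om_k$, $k_i<k\le k_{i+1}$, adding empty sets if needed. Here $k_0=0$, and $k_{i+1}\ge k_i+2$ is fixed before $\ell_{i+1}$. For the class $\Om_k$, put $b_k=\ell_{i+1}|\phi_c-e\cdot A^\circ-\gamma|$.

By \eqref{patch}, we can take $\ell_{i+1}$ so small that $b_k\le\eta^{k+1}\sigma_{w_\om}$ on $\Om_k$ and $2\ell_{i+1}\le\eta^{k_{i+1}}$. In particular $b_k(p_\om)=0$ on $\Om_k$, so \eqref{increment} gives $|[u^{i+1}-u^i]|\le b_k$ there. The functions $b_k/\eta$ form the required allowance.

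Two particles of the same class satisfy $|y^{i+1}_\om-y^{i+1}_{\om'}|\le4|y^i_\om-y^i_{\om'}|$. In the same cell this follows from the formula for $z'$. In different cells it holds because $|y^i_\om-y^i_{\om'}|\ge\kappa\ell$. Hence, if $k_i\le k<k_{i+1}$ and two particles belong to the same sets among $\Om_1,\dots,\Om_k$, then
\[
|y_\om-y_{\om'}|\le4^i|z_\om-z_{\om'}|+2\ell_{i+1}\le2^k|z_\om-z_{\om'}|+\eta^{k+1}.
\]
We let $\cP_k$ be generated by $\Om_1,\dots,\Om_k$ and by the grid of side $(\eta/4)^k$ in $z$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We need two facts from convex geometry, which are proved at the end of this section.

\begin{lem}\label{lem:fold}
Let $\Phi$ be a sheet and $\Lambda$ a compact set. Assume that $\partial\beta(w)$ is a point for all $w\in\Lambda$, or that $m=2$ and $\partial\beta(w)$ is a point or a segment for all $w\in\Lambda$. Then $A$ is foldable over $\Lambda$.
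\end{lem}

\begin{lem}\label{lem:cover}
Let $\Phi$ be a sheet and $0<h<1$. The pairs $(x,w)$ with $|x|\le3$ and $|w|\le1$ can be divided into at most $C(n)h^{-m}$ groups with the following property. Each group has a matrix $T$ with $|T|\le1$ and $|T^{-1}|\le C(n)/h$. If $E=T[-\frac14,\frac14]^m$, if $(x,w)$ and $(x_0,w_0)$ are in the group, and if $\sigma_{w_0}(p_0)=0$, then $x-x_0\in E$, $w-w_0\in E$, and
\begin{equation}\label{cap}
|e\cdot(A-A(p_0))|\le\tfrac14\max\{\sigma_{w_0},h\}\qquad\text{on $P$, for all }e\in E.
\end{equation}
\end{lem}

The point of Lemma \ref{lem:cover} is the exponent $m$, although the pairs fill a set of dimension $2m$.

The following definition involves $\eta$ and two constants $L_1\le L_2$. All three depend only on $n$ and are fixed in the next proof.

\begin{defn}
A job $(y^\pm,u^\pm)$ is a \emph{drift job} if there are a sheet $\Phi$ with $\|G\|\le1$ and maps $x^\pm,w:\Om\to\R^m$ with the following properties.
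\begin{itemize}
\item[(D1)] $x^+=x^-+w$, $|x^\pm|\le2$, $|w|\le1$, $\sigma_{w_\om}(p_\om)=0$, and $A$ is foldable over $\ol{w(\Om)}$.
\item[(D2)] $\|u^\pm_\om\|\le L_2$ and $\|u^\pm_\om-u^\pm_{\om'}\|\le L_1|y^\pm_\om-y^\pm_{\om'}|$.
\item[(D3)] $[x^-\cdot A-u^-]\le b^-$ and $[u^+-x^+\cdot A-G]\le b^+$ for some allowances $b^\pm$.
\item[(D4)] The pairs $(x^-,y^-)$ and $(x^+,y^+)$ are tame.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:drift}
For suitable $L_1$, $L_2$ and $\eta$, every drift job is performed by a motion of size at most $C(n)$.
\end{prop}

\begin{proof}
We verify the assumption of Corollary \ref{cor:rec}. The increment $\Phi_w$ is cut into three parts. The middle part is split by Lemma \ref{lem:cover}. The two outer parts have size $\eta$, and they absorb the errors made in changing codes. Note that $\sigma_w\le2n$ for $|w|\le1$.

\smallskip
\noindent{\bf Step 1. The three parts.} Let $b_1^\pm$ be the term with $k=1$ in the allowance $b^\pm$, taken to be $0$ if it is absent. Divide $\Om$ into four classes on which $b_1^-$ and $b_1^+$ do not depend on $\om$, and work in one class. Define a new sheet and a new coordinate by
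\[
\tilde\Phi=(\tilde G,\tilde A)=(1-2\eta)\Phi+(b_1^-+b_1^+,0),\qquad\tilde x=\frac{x^-+\eta w}{1-2\eta}.
\]
Then $|\tilde x|\le3$. Since $0\le b_1^\pm\le\eta\sigma_w$, for the directions $w$ of this class we have
\begin{equation}\label{tilde}
\tfrac12\sigma_w\le\tilde\sigma_w=(1-2\eta)\sigma_w-b_1^--b_1^+\le\sigma_w.
\end{equation}
Put
\[
v^0=x^-\cdot A-b_1^-,\qquad v^1=v^0+\eta\Phi_w,\qquad v^2=v^1+\tilde\Phi_w,\qquad v^3=v^2+\eta\Phi_w.
\]
Then $v^1=\tilde x\cdot\tilde A+\eta G-b_1^-$ and $v^3=x^+\cdot A+G+b_1^+$. By (D3),
\begin{equation}\label{outer}
[v^0-u^-]\le b^--b_1^-,\qquad[u^+-v^3]\le b^+-b_1^+.
\end{equation}
Each right-hand side is $\eta$ times an allowance.

\smallskip
\noindent{\bf Step 2. Smaller sheets.} Apply Lemma \ref{lem:cover} to $\tilde\Phi$ and the pairs $(\tilde x,w)$. The four classes give at most $N\le C(n)h^{-m}$ groups in total. Fix $h=h(n)$ so that $Nh^n\le c_n$.

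In a group, choose a particle $\om_0$ with data $\tilde x_0,w_0,p_0$. Let $o$ be the center of $Q$, and put
\[
\bar A=\tilde A-\tilde A(p_0),\qquad s=\tilde\sigma_{w_0},\qquad\lambda=\frac h{\max\{s,h\}},
\]
\[
\Phi'=(G',A')=\frac\lambda h\,(-s,\ T^*\bar A),
\]
\[
z^-=o+T^{-1}(\tilde x-\tilde x_0),\qquad w'=T^{-1}(w-w_0),\qquad z^+=z^-+w'.
\]
By Lemma \ref{lem:cover}, $\Phi'$ is a sheet, $\|G'\|\le1$, $|w'|\le1/4$ and $z^\pm\in Q$.

Let $\psi=\tilde\Phi_w-\tilde\Phi_w(p_0)=-s+(w-w_0)\cdot\bar A$, so that $h\Phi'_{w'}=\lambda\psi$. We have $\max\psi\ge0$, and $\psi\le-3s/4$ where $s\ge h$. Hence $s(p_\om)<h$, $\lambda(p_\om)=1$ and $h\sigma'_{w'}=\max\psi-\lambda\psi$. It follows that
\begin{equation}\label{child}
\lambda\tilde\sigma_w\le h\sigma'_{w'}\le\tilde\sigma_w,\qquad1-\lambda\le\frac4{3h}\,\tilde\sigma_w.
\end{equation}
The inequalities \eqref{tilde} and \eqref{child} extend to the closure of the set of directions of the group. They show that $\Phi$ and $\Phi'$ have the same negligible functions there, and that $A'-(1-2\eta)h^{-1}T^*A$ is negligible. By Lemma \ref{lem:inherit}, $A'$ is foldable.

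Put $g=v^1_{\om_0}-\frac12(1-\lambda)s-h\,o\cdot A'$, and
\[
\bar v^1=g+h\,z^-\cdot A',\qquad\bar v^2=g+h(z^+\cdot A'+G')=\bar v^1+\lambda\psi.
\]
Up to constant functions on $P$,
\begin{align*}
\bar v^1-v^1&=-(1-\lambda)\big(\tfrac12s+(\tilde x-\tilde x_0)\cdot\bar A\big),\\
v^2-\bar v^2&=-(1-\lambda)\big(\tfrac12s-(\tilde x-\tilde x_0)\cdot\bar A-(w-w_0)\cdot\bar A\big).
\end{align*}
Both right-hand sides are nonpositive by \eqref{cap}, and vanish at $p_\om$. So both differences peak.

\smallskip
\noindent{\bf Step 3. The middle job.} For the sheet $\Phi'$, take codes $(y'^\pm,u'^\pm)$ for $z^\pm$, with allowances $b'^\pm$. On the $i$th group, define
\[
(y^1,u^1)=(\theta_iy'^-,\ g+hu'^-),\qquad(y^2,u^2)=(\theta_iy'^+,\ g+h(u'^++G')).
\]
These are states on $\Om$. Their sizes, and those of all codes, are bounded by a constant that depends only on $n$ and $h$. Let $L_1$ be this constant, and let $L_2=4L_1+6n$. Then the job from $(y'^-,u'^-)$ to $(y'^+,u'^++G')$ is a drift job. So the job from $(y^1,u^1)$ to $(y^2,u^2)$ splits into $N$ drift jobs with $r=h$, and with $\kappa$ equal to the side of the slots.

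By Step 2,
\begin{equation}\label{inner}
[u^1-v^1]\le\eta\,hb'^-,\qquad[v^2-u^2]\le\eta\,hb'^+.
\end{equation}
Since $h\sigma'_{w'}\le\sigma_w$, the families $hb'^\pm$ are allowances for $\Phi$ on the group.

\smallskip
\noindent{\bf Step 4. The first job.} Consider the job from $(y^-,u^-)$ to $(y^1,u^1)$. Cut each group into \emph{pieces}, using the partition $\cP_1$ of $(x^-,y^-)$ and the partition $\cP_1$ of $(z^-,y'^-)$. On a group,
\begin{equation}\label{coord}
x^-+\eta w=(1-2\eta)Tz^-+\text{const}.
\end{equation}
On a part of the first partition, the left side varies by at most $3\eta$. So $z^-$ varies by at most $C\eta/h$, and this part meets at most $C(n,h)$ parts of the second partition. The total number of pieces is therefore at most $N'=C(n,h)\eta^{-m}$. We now fix $\eta$ so that $N'\eta^n\le c_n$.

Fix a piece and a particle $\om_1$ in it. Let $f^-=v^0-u^-$, $f^+=u^1-v^1$ and $\tau=(L_1+n)\eta$. On the piece, $y^-$, $y^1$, $x^-$ and $x^-+\eta w$ vary by at most $\eta$. Together with \eqref{outer} and \eqref{inner}, this gives $\|f^\pm-f^\pm_{\om_1}\|\le\tau$ and $[f^\pm]\le\tau$. Hence $f^\pm_{\om_1}(p_\om)\ge\max f^\pm_{\om_1}-3\tau$ for every $\om$ in the piece. So the functions
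\[
g^\pm=\min\{f^\pm_{\om_1},\ \max f^\pm_{\om_1}-3\tau\}
\]
peak on the piece. We also have
\begin{equation}\label{trim}
\|f^\pm-g^\pm\|\le4\tau,\qquad[f^\pm-g^\pm]\le\max\{[f^\pm],0\}.
\end{equation}
The second inequality is clear where $g^\pm$ is maximal. Elsewhere $f^\pm-g^\pm\le\tau$, while $f^\pm-g^\pm\ge\tau$ at $p_\om$.

Put $\hat x^-=(x^--x^-_{\om_1})/\eta$, $\hat x^+=\hat x^-+w$, and
\[
\hat u^-=\hat x^-\cdot A-\frac{f^--g^-}\eta,\qquad\hat u^+=\hat x^+\cdot A+G+\frac{f^+-g^+}\eta.
\]
Then
\[
u^-=(v^0_{\om_1}-g^-)+\eta\hat u^-,\qquad u^1=(v^0_{\om_1}+g^+)+\eta\hat u^+,
\]
and $g^++g^-$ peaks. Obtain $\hat y^-$ and $\hat y^+$ by rescaling cubes of side $\eta$ in $Q$ that contain the values of $y^-$ and $y^1$.

We claim that $(\hat y^\pm,\hat u^\pm)$ is a drift job for $\Phi$, $\hat x^\pm$ and $w$. Property (D1) is clear. In (D2), the Lipschitz constants are unchanged, and $\|\hat u^\pm\|\le2n+4\tau/\eta=L_2$. Property (D3) follows from \eqref{outer}, \eqref{inner} and \eqref{trim}. For (D4), restrict the partitions $\cP_{k+1}$ of $(x^-,y^-)$ and of $(z^-,y'^-)$ to the piece, and use \eqref{coord} with $|T|\le1$. Thus the first job splits with type $(N',\eta,\eta)$.

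\smallskip
\noindent{\bf Step 5. The last job.} For the job from $(y^2,u^2)$ to $(y^+,u^+)$, repeat Step 4 with the partitions of $(x^+,y^+)$ and $(z^+,y'^+)$. Now
\[
x^+-\eta w=(1-2\eta)Tz^++\text{const},\qquad f^-=v^2-u^2,\qquad f^+=u^+-v^3.
\]
We take $\hat x^+=(x^+-x^+_{\om_1})/\eta$ and $\hat x^-=\hat x^+-w$, and we replace $v^0_{\om_1}$ by $v^3_{\om_1}-\eta G$. All estimates are the same. Corollary \ref{cor:rec} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $D_{ta}=tD_a$, we may assume that $\sum_i|p_i|\le1/4$ on $S$. Let $K$ be a large integer. Consider the finitely many pairs $(j,k)$ with $1\le j\le n$, $k\in\Z^n$, $k_j=K$ and $|k_i|\le K$ for all $i$. Let $\iota$ identify $\R^m$ with the hyperplane $\{x_j=0\}$. Every line through $0$ contains a vector $k+\iota w$, with $w\in Q$, for one of these pairs.

\smallskip
\noindent{\bf Step 1. One motion for each pair.} Put $\rho=\|k\|_W-1$ and
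\[
P=\{p\in S:k\cdot p\ge0\},\qquad G(p)=(k\cdot p-\rho)^+,\qquad A(p)=\iota^*p.
\]
Then $\Phi_w(p)=\max\{(k+\iota w)\cdot p-\rho,\ w\cdot A(p)\}$, and $|w\cdot A|\le|w|/4$. It follows that $\beta(w)=\|k+\iota w\|_W-\rho$ near $Q$. Also, for $w\in Q$, the maximum points of $\Phi_w$ satisfy $k\cdot p>\rho$. Thus $\partial\beta(w)$ is the image under $\iota^*$ of the face of $S$ with normal $k+\iota w$. This face is a point if $\partial W$ is $C^1$. It is a point or a segment if $n=3$ and $W$ has no vertex. By Lemma \ref{lem:fold}, $A$ is foldable over $Q$.

Mark each pair $(x,w)\in Q\times Q$ with a maximum point $p_w$ of $\Phi_w$, and take a code $(y(x,w),u(x,w))$ for $z=x$. Let $X$ be the closure of the range of $y$. Let $\bar u:X\to B$ be the continuous map with $\bar u(y)=u$. For each $(x,w)$, choose $d\in\{0,1\}^m$ such that $x^*=x+w-d\in Q$. For fixed $d$, the job from
\[
\big(y(x,w),\,u(x,w)\big)\qquad\text{to}\qquad\big(y(x^*,w),\ u(x^*,w)+d\cdot A+G\big)
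\]
is a drift job with $x^-=x$ and $x^+=x+w$.

Now take as particles all triples $(x,w,d')$ with $d'\in\{0,1\}^m$, and index $2^m$ slots by $\{0,1\}^m$. Using Lemma \ref{lem:sort}, undo a sorting by $d'$ and then sort by $d$. Then run the motions of Proposition \ref{prop:drift} side by side in the slots. We obtain a motion from
\[
\big(\theta_{d'}y(x,w),\,u(x,w)\big)\qquad\text{to}\qquad\big(\theta_dy(x^*,w),\ u(x^*,w)+d\cdot A+G\big).
\]
Its size is at most $\mu-1$, where $\mu$ depends only on $n$. Let $U,V$ be its maps in (M2). Fix $K$ so large that $\rho\ge2\mu+1$ for all pairs $(j,k)$.

\smallskip
\noindent{\bf Step 2. Closing up in the torus.} Place $[0,1]\times Q$ in $\R^n$ by a small homothety $\Xi$. For each $d$, choose a smooth embedding of the tube $[1,2]\times\theta_d(Q)$ that equals $\Xi(t,y)$ near $t=1$ and $\Xi(t-2,y)+k+\iota d$ near $t=2$. Since $n\ge3$, we can do this for all pairs $(j,k)$ so that, in $\T^n$, the boxes and tubes are embedded and meet only at the ends of the tubes. Indeed, take disjoint arcs with the required lifts, thicken them slightly, and widen them at their ends.

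Let $Z$ consist of the images of the traces, the images of the sets $[1,2]\times\theta_d(X)$, and their integer translates. Let $\zeta$ be the gradient of the coordinate $t$. Let $\xi$ be the field of (M2) in the boxes and $\partial_t$ in the tubes. By (M3) and (S3), $Z$ is thin.

\smallskip
\noindent{\bf Step 3. The subsolutions.} On $P$, let $\chi=\min\{k\cdot p/\rho,1\}$. Then $k\cdot p=\rho\chi+G$ and $\chi G=G$. Therefore
\[
g_d:=(k+\iota d)\cdot p-\chi\,(2\mu+d\cdot A+G)=\chi\,(\rho-2\mu)+(1-\chi)\,d\cdot A.
\]
So $|g_d|\le\rho-2\mu$, and $g_d=\rho-2\mu$ where $\chi=1$. Let $\vartheta$ be smooth and nondecreasing, equal to $0$ near $t=1$ and to $1$ near $t=2$. In the coordinates of Step 2, define
\[
\cU=\begin{cases}\chi\,(\mu t+U)&\text{in the box},\\[2pt]
\chi\,\big(\mu t+\bar u(\theta_d^{-1}y)+d\cdot A+G\big)+\vartheta(t)g_d&\text{in the tube $d$}.\end{cases}
\]
On $\{k\cdot p=0\}$ these functions of $p$ are odd, so they extend to odd continuous functions on $S$. The two formulas agree near $t=1$. Near $t=2$, the second formula is the first one at time $t-2$, plus $(k+\iota d)\cdot p$. Hence $\cU$ extends to $Z$ so that (1) of Proposition \ref{prop:crit} holds.

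By (M2) and (S2), assumption (2) holds as well. Here $\cV$ is the odd extension of $\chi(\mu+V)$ in the box, and of $\mu\chi+\vartheta'g_d$ in the tubes. We have $\cV\ge1$ where $\chi=1$.

Fix $w\in Q$ and $x_0\in Q$, and let $x_{l+1}=x_l+w-d_l$ be the orbit of the map $x\mapsto x^*$. Follow the particle $(x_l,w,d_{l-1})$ through the box and then along the tube $d_l$, for $l=0,1,\dots$, with $d_{-1}=0$. This gives an integral curve $\gamma$ of $\xi$. Since $\sum_{i<l}d_i=lw+x_0-x_l$,
\[
\gamma(2l)=l(k+\iota w)+O(1).
\]
Finally, $\chi(p_w)=1$. So (M4) and the bound on $g_d$ give $\cV(\gamma)(p_w)=\|\cV(\gamma)\|$. Thus (3) holds, and Proposition \ref{prop:crit} applies.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:fold}]
Write $F_w=\partial\beta(w)\subset[-1,1]^m$. Say that $\psi\in C(\R^m)$ \emph{serves} $w$ if $\psi\circ A-e\cdot A$ is negligible at $w$ for some $|e|\ge1$. Its cost is $\|\psi\circ A\|$. Call a subset of $\Lambda$ \emph{cheap} if its points can be served by countable families of arbitrarily small total cost. Countable unions of cheap sets are cheap. Since $\Lambda$ is compact and each $\psi$ serves a relatively open set, it suffices to show that $\Lambda$ is cheap.

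If $\sigma_w(p)=0$, then $A(p)\in F_w$. So by compactness, $\psi$ serves $w$ whenever it is affine near $F_w$ with gradient of norm at least $1$.

\smallskip
\noindent{\bf Step 1. Points.} The function $\dist(q_1,d\Z)$ of $q\in\R^m$ and its translate by $d/4$ serve all $w$ for which $F_w$ is a point. So these $w$ form a cheap set. From now on, $m=2$. Truncating an affine function shows that the set of $w$ with $F_w$ in a given line is cheap. In particular, countable sets are cheap.

\smallskip
\noindent{\bf Step 2. Segments through a given point.} Fix $q_*\in\R^2$. The set $\Gamma=\{w:q_*\in F_w\}$ is closed and convex, since it is the set of minimum points of $\beta(w)-q_*\cdot w$. We claim that $\Gamma\cap\Lambda$ is cheap. If $\Gamma$ is one-dimensional, then $F_w$ lies in a fixed line for all $w$ in its relative interior. So we may assume that $\Gamma$ has nonempty interior. Discarding countably many points, we only need to serve those $w\in\Gamma$ at which the normal cone of $\Gamma$ is contained in a ray.

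For $w''\in\Gamma$ and any $w'$,
\[
\sigma_{w'}\ge\sigma_{w'}-\sigma_{w''}\ge(w''-w')\cdot(A-q_*).
\]
Take an open sector around the ray. For each unit vector $q$ outside it, there is $w''\in\Gamma$ with $(w''-w)\cdot q>0$. By compactness, there is $c>0$ such that, for $w'$ near $w$, we have $\sigma_{w'}\ge c|A-q_*|$ wherever $A-q_*$ is outside the sector.

In polar coordinates $(r,\vartheta)$ about $q_*$, the function $2r\sin(\dist(\vartheta,2\pi\Z/l))$ is linear in $q-q_*$ on sectors of angle $\pi/l$, with gradients of norm at least $1$. By the last estimate, this function and its rotation by $\pi/(2l)$ serve all the remaining $w$. Their cost is $O(1/l)$.

\smallskip
\noindent{\bf Step 3. The other segments.} Fix rational numbers $c$ and $\delta>0$. Let $\Lambda'$ be the set of $w\in\Lambda$ for which $F_w$ is a segment with slope in $[-1,1]$ whose projection to the first axis contains $[c-\delta,c+\delta]$. This set is compact, because $\partial\beta$ has closed graph and no $F_w$, $w\in\Lambda$, is two-dimensional. Up to exchanging the axes, it suffices to show that $\Lambda'$ is cheap.

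The segment $F_w$ is the zero set of the nonnegative convex function $\beta^*(q)+\beta(w)-w\cdot q$, where $\beta^*$ is the Legendre transform. These functions differ by affine functions. Hence, if $F_{w'}$ contains a relative interior point of $F_w$, it contains $F_w$. So two distinct segments of our family can meet only at a common endpoint. Each segment is determined by its height $t$ over $c$, and we call it $F(t)$. The heights form a compact set $H$.

Since the segments do not cross, their slope is a $\delta^{-1}$-Lipschitz function of $t$. So for an interval $I$ of length $d$, all $F(t)$ with $t\in I\cap H$ lie in a strip $\{|\ell_I|<Cd\}$, where $\ell_I$ is affine, $\partial_2\ell_I=1$ and $C=C(\delta)$. They are served by a single function of cost $Cd$. In particular, a null set of heights corresponds to a cheap set.

Call $q$ \emph{heavy} if $\{t:q\in F(t)\}$ has positive measure. A segment contains at most two heavy points, so there are only countably many of them. By Step 2 and inner regularity, it remains to treat a compact set $H'\subset H$ whose segments contain no heavy point.

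The set $\mathcal C=\{(t,t')\in H'\times H':F(t)\cap F(t')\ne\emptyset\}$ is compact and has null sections. The measure of $\{t':\dist((t,t'),\mathcal C)\le2d\}$ is upper semicontinuous in $t$ and decreases to $0$ with $d$. By Dini's theorem, it does so uniformly on $H'$. Cover $H'$ by grid intervals of length $d$, and join $I$ to $I'$ if $I\times I'$ meets $\mathcal C$. This graph has maximal degree $o(1/d)$, so it can be colored with $o(1/d)$ colors.

For the intervals of one color, the compact sets $\bigcup_{t\in I\cap H'}F(t)$ are pairwise disjoint. Using cutoffs with disjoint supports, we combine their functions $\ell_I$ into one function of cost $Cd$ that serves all the corresponding $w$. The total cost is $o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
All constants here depend only on $n$. For $|w|\le1$ and $q\in\R^m$, put
\[
s_w(q)=\max_{|w'|\le2}\big(w'\cdot q-\beta(w')\big)+\beta(w)-w\cdot q.
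\]
This function is convex, nonnegative and $C$-Lipschitz. Moreover, $s_w(q)\ge|q|-C$ and $s_w\circ A\le\sigma_w$. In particular $\min s_w=0$. The convex set $K_w=\{s_w\le h\}$ contains a ball of radius $ch$ and lies in $\{|q|\le C\}$. By John's theorem, there are a point $q_w$ and a centered ellipsoid $\cE_w$ with
\[
q_w+\cE_w\subset K_w\subset q_w+m\cE_w.
\]
Choose a maximal family $\{w_j\}$ for which the sets $q_{w_j}+\frac12\cE_{w_j}$ are disjoint, and write $\cE_j=\cE_{w_j}$. The family is finite, and $\sum\vol\cE_j\le C$.

Assign to each $w$ an index $j$ such that $q_w+\frac12\cE_w$ and $q_{w_j}+\frac12\cE_j$ have a common point $z$. The function $l=s_w-s_{w_j}$ is affine with gradient $w_j-w$. We have $|l(z)|\le h$, $l\ge-h$ on $z+\frac12\cE_j$, and $l\le h$ on $z+\frac12\cE_w$. Therefore
\[
|(w-w_j)\cdot q|\le4h\qquad\text{for }q\in\cE_j\cup\cE_w.
\]
This has two consequences. First, $w\in w_j+4h\cE_j^\circ$, where $\cE_j^\circ$ is the polar ellipsoid. Second, $s_{w_j}\le Ch$ on $K_w$. By convexity, $K_w$ then lies in a translate of $CK_{w_j}$, and so $K_w-K_w\subset C\cE_j$.

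For a small $c$, choose $T_j$ so that $E_j=T_j[-\frac14,\frac14]^m$ satisfies $(c/m)h\cE_j^\circ\subset E_j\subset ch\cE_j^\circ$. The bounds on $K_{w_j}$ give $|T_j|\le1$ and $|T_j^{-1}|\le C/h$. If $w$ is assigned to $j$ and $e\in E_j$, then $e\cdot q$ varies by at most $h/4$ on $K_w$. If $\sigma_w(p_0)=0$, then $K_w$ contains both $A(p_0)$ and, by convexity,
\[
A(p_0)+\frac h{\max\{\sigma_w(p),h\}}\,\big(A(p)-A(p_0)\big)
\]
for every $p\in P$. This proves \eqref{cap}.

The directions assigned to $j$ are covered by $C$ translates of $\frac12E_j$. The cube $\{|x|\le3\}$ is covered by $C/\vol E_j\le Ch^{-m}\vol\cE_j$ such translates. We form the groups according to $j$ and these two translates. Summing over $j$ gives at most $Ch^{-m}$ groups.
\end{proof}

\section{Proofs of Theorems \ref{thm:3d} and \ref{thm:mfd}}\label{sec:rest}

For Theorem \ref{thm:3d}, we need the obstruction of \cite{BIK} for continuous speeds. As in that paper, we use subsolutions as coordinates.

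\begin{lem}\label{lem:vertex}
If $a\in C(\T^n,(0,\infty))$, then no vertex of $D_a$ has rationally independent coordinates.
\end{lem}

\begin{proof}
Let $v$ be such a vertex. Choose linearly independent $p_1,\dots,p_n$ with $\ol H_a(p_i)=p_i\cdot v=1$. Let $u_i$ be $p_i\cdot x$ plus a solution of the cell problem. Each $u_i$ is $1$-Lipschitz for $d_a$. Call $\gamma:\R\to\R^n$ \emph{calibrated} if it is $1$-Lipschitz for $d_a$ and $u_i(\gamma(t))-t$ is constant for every $i$.

A shortest path $\gamma$ from $0$ to $\lambda v$, parametrized by $d_a$-length, has length $\lambda+o(\lambda)$. So the nondecreasing function $\sum_i(t-u_i(\gamma(t)))$ grows by $o(\lambda)$ along it. Hence there are arbitrarily long pieces on which this growth is arbitrarily small. Translating them by integer vectors and passing to the limit gives a calibrated curve. The union $Z$ of all calibrated curves is thus nonempty, closed and periodic.

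Define a Lipschitz map $\Psi:\R^n\to\R^n$ by $p_i\cdot\Psi=u_i$. It commutes with integer translations and maps calibrated curves onto lines parallel to $v$. Such lines are dense in $\T^n$. By compactness, $\Psi(Z)=\R^n$.

Suppose that $\Psi$ is differentiable at $z=\gamma(0)$, where $\gamma$ is calibrated. Let $\xi$ be a limit point of $(\gamma(t)-z)/t$ as $t\to0$. Since $a$ is continuous, $|\xi|\le a(z)$ and $a(z)|Du_i(z)|\le1$. But $Du_i(z)\cdot\xi=1$, so all the vectors $Du_i(z)$ are equal. Hence $\det D\Psi=0$ a.e. on $Z$. By the area formula $\Psi(Z)$ has measure zero, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3d}]
Theorem \ref{thm:main} shows that (1) implies (2), and (2) implies (3). If $v$ is a vertex of $W$, then $Ov$ has rationally independent coordinates for almost every $O$. So (3) fails by Lemma \ref{lem:vertex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mfd}]
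Let $b=b_1(M)$. Replace $\R^n$ by the free abelian cover of $M$, with deck group $\Z^b\subset H_1(M,\R)=\R^b$. Displacements are measured by a smooth equivariant map from this cover to $\R^b$. The norm dual to the stable norm is still given by \eqref{inf-max}, with $p$ represented by a closed $1$-form. Lemmas \ref{lem:width} and \ref{lem:straight} and Proposition \ref{prop:crit} hold with the same proofs. We measure lengths and angles by $g_0$, mollify in charts, and take $\Psi_1(z)=\exp_z(s\phi X)$.

In the proof of Theorem \ref{thm:main}, take $1\le j\le b$ and $k\in\Z^b$. Let $\iota:\R^m\to\R^b$ send the first $b-1$ basis vectors to the standard basis of $\{x_j=0\}$, and the others to $0$. Since $b-1<m$, the last component of $A=\iota^*p$ vanishes. So $A$ is foldable for every norm, with the single function $\phi=0$, and Lemma \ref{lem:fold} is not needed.

Place the boxes in oriented charts, and let the tubes follow disjoint arcs with the classes $k+\iota d$. The tubes can be attached as required because $M$ is orientable. The rest of the proof is unchanged.
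\end{proof}

\end{document}
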